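\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Sublinear Time Toeplitz Low-Rank Approximation\\ with Rank $(1+\eps)k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T\in\R^{d\times d}$ be a positive semidefinite (PSD) Toeplitz matrix, and let $T_k$ be its best unstructured rank-$k$ approximation. Suppose that we can query the entries of $T+E$, where the noise $E$ is arbitrary. For every rank $r>k$, we compute in $\poly(k,\log(d/\delta))$ time a PSD Toeplitz matrix $\wt T$ of rank at most $r$ with
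\[
\|T-\wt T\|_F\le C\Big(\frac{r}{r-k}\Big)^{c}\max\{\|E\|_F,\|T-T_k\|_F\}+\delta\|T\|_F,
\]
where $C$ and $c$ are absolute constants. For any fixed $\eps>0$, rank $\lceil(1+\eps)k\rceil$ therefore gives a constant factor approximation. Musco and Sheth (SODA 2024) obtained a constant factor with rank $\poly(k,\log(d/\delta))$, and their output need not be PSD.

The polynomial growth of the factor is necessary: for some PSD Toeplitz matrices, every Toeplitz matrix of rank $r$ has error $\Omega(k/(r-k))\cdot\|T-T_k\|_F$. In particular, no absolute constant factor is possible at rank $(1+o(1))k$. We do not determine the best exponent $c$.

Our main tool is a weighted convex program. We design its weight so that the dual polynomial spends almost all of its local minima away from zero, which bounds the rank of the solution. No frequency separation or eigenvalue gap is assumed.
\end{abstract}

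\section{Introduction}

A matrix $T\in\R^{d\times d}$ is Toeplitz if $T_{i,j}$ depends only on $i-j$. The PSD Toeplitz matrices are exactly the covariance matrices of stationary sequences. By a theorem of Carath\'eodory, such a matrix of rank $r<d$ is a positive combination of $r$ pure frequencies. Approximating $T$ by a low-rank PSD Toeplitz matrix thus means explaining a covariance by a few spectral lines. The rank is the number of lines reported, and positivity says that each line has positive power.

The natural benchmark is the error $\|T-T_k\|_F$ of the truncated eigendecomposition. The matrix $T_k$ is usually not Toeplitz. We ask how many lines are needed to compete with it, and how quickly they can be found.

\subsection{Sublinear algorithms for Toeplitz matrices.}

Following work of Eldar, Li, Musco and Musco on covariance estimation \cite{ELMM20}, Kapralov, Lawrence, Makarov, Musco and Sheth \cite{KLMMS23} proved that every PSD Toeplitz matrix $T$ is within $(1+\eps)\|T-T_k\|_F+\delta\|T\|_F$ of a Toeplitz matrix of rank $\wt O(k\log(1/\delta)/\eps)$. Here $\wt O$ hides polylogarithmic factors, including factors of $\log d$. Their algorithm reads few entries but takes exponential time.

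Musco and Sheth \cite{MS24} gave the first sublinear time algorithm. From queries to $T+E$ it finds, in $\poly(k,\log(d/\delta))$ time, a symmetric Toeplitz matrix $\wh T$ of rank $\poly(k,\log(d/\delta))$ with
\begin{equation}\label{eq:ms}
\|T-\wh T\|_F\lesssim\max\{\|E\|_F,\|T-T_k\|_F\}+\delta\|T\|_F .
\end{equation}
Kapralov, Musco and Sheth \cite{KMS25} later treated PSD Hankel matrices, and raised for them the question of making the output PSD. In all three results the output rank grows with the dimension and the precision, and the output may be indefinite.

\subsection{Our contributions.}

Our algorithm keeps the $\poly(k,\log(d/\delta))$ running time, returns a PSD matrix, and accepts any output rank above $k$. Below, $C$ and $c$ are absolute constants.

\begin{theorem}[Robust Sublinear Time Approximation at Every Rank]\label{thm:main}
Let $T\in\R^{d\times d}$ be PSD Toeplitz, let $E\in\R^{d\times d}$ be arbitrary, let $\delta\in(0,1)$, and let $1\le k<r<d$ be integers. There is an algorithm that queries entries of $T+E$, runs in $\poly(k,\log(d/\delta))$ time, and outputs the frequencies and positive weights of a real PSD Toeplitz matrix $\wt T$ of rank at most $r$. With probability at least $0.9$,
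\[
\|T-\wt T\|_F\le C\Big(\frac{r}{r-k}\Big)^{c}\max\{\|E\|_F,\|T-T_k\|_F\}+\delta\|T\|_F .
\]
\end{theorem}

Taking $r=\lceil 1.01k\rceil$ gives the guarantee \eqref{eq:ms} with one percent more rank than the benchmark. Taking $r=k+1$ gives a factor $\poly(k)$ that does not depend on $d$.

Since $E$ is arbitrary, the theorem applies to any input $B$: let $T$ be a nearest PSD Toeplitz matrix of rank at most $k$, and put $E=B-T$. It also applies to covariance estimation as in \cite{ELMM20,MS24}, where $E$ is the sampling error. There the estimate is now itself a covariance matrix.

The core of the proof is a structural result with no additive error.

\begin{theorem}[Rank Reduction]\label{thm:exist}
Let $T\in\R^{d\times d}$ be PSD Toeplitz and let $1\le k<r<d$. There is a real PSD Toeplitz matrix $\wt T$ of rank at most $r$ with
\[
\|T-\wt T\|_F\le C\Big(\frac{r}{r-k}\Big)^{c}\|T-T_k\|_F .
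\]
If an additional error $\delta\|T\|_F$ is allowed, the frequencies and weights of such a matrix can be computed deterministically in $\poly(d,\log(1/\delta))$ time.
\end{theorem}

The approximation factor must grow polynomially as $r$ approaches $k$, regardless of running time and positivity.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $s\ge1$ be an integer and let $k$ be a positive multiple of $20s$. There is a real positive definite Toeplitz matrix $T$ of dimension $k+20s$ such that every complex Toeplitz matrix $\wt T$ of rank at most $k+s$ satisfies
\[
\|T-\wt T\|_F\gtrsim \frac ks\,\|T-T_k\|_F .
\]
\end{theorem}

So, as $\eps\to0$, the worst-case price of Toeplitz structure at rank $\lceil(1+\eps)k\rceil$ is $\eps^{-\Theta(1)}$, and a factor of this form is attained in sublinear time. Our exponent $c$ is large, and we have not tried to optimize it. We leave open whether $c=1$ is possible. Theorems \ref{thm:main} and \ref{thm:exist} also do not cover the endpoint $r=k$.

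\section{Technical overview}\label{sec:overview}

\subsection{Bounding the Rank by Counting Local Minima.}

Write PSD Toeplitz matrices as $T[\nu]$, where $\nu\ge0$ is a measure on the circle, and let $T=T[\mu]$. For a nonnegative trigonometric polynomial $p$, consider the convex program
\[
\min_{\nu\ge0}\ \tfrac12\|T[\nu]-T\|_F^2+\gamma\int p\,d\nu .
\]
Its solution is close to $T$ when $\gamma\int p\,d\mu$ is small. The solution is supported on the zeros of a nonnegative dual polynomial $\sigma$, which is close to $p$ when $\gamma$ is large. Now $\sigma$ has degree at most $d-1$, so it has at most $d-1$ local minima, and each zero is one of them. If $p$ has $d-1-r$ local minima that are positive and survive small perturbations, then the solution has rank at most $r$.

We therefore do not have to locate the output frequencies. This matters because they can be arbitrarily close to each other, with weights of very different sizes. It is enough to exhibit many places where they are absent.

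\subsection{Constructing the Weight.}

We take $p$ to be a sum of squares of polynomials that have little energy under $\mu$ and share about $d-k$ simple zeros. A small positive term then lifts these zeros to positive minima.

\medskip\noindent\textbf{A subspace closed under division.} We first find a polynomial $Q$ of degree about $k$ such that $T$ is small on a space of multiples of $Q$. Within this space we can move zeros by multiplying and dividing by linear factors.

\medskip\noindent\textbf{A global oscillation.} The orthogonal polynomial for the measure $|Q|^2(dx+d\mu)$ supplies the right number of zeros. A short identity shows that its amplitude and phase velocity deviate from those of a pure sinusoid by only $O(k)$ in total. This is what removes $d$ from the approximation factor.

\medskip\noindent\textbf{Repairing the zeros.} Up to $O(k)$ of these zeros may lie where every polynomial of low energy is tiny. Discarding them would give rank $O(k)$ only. We replace all but $O(\eps k)$ of them using restricted invertibility. A dimension count then shows that the zeros with small slope occupy $O(\eps k)$ short windows. Giving up one zero in each window repairs the rest of that window.

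\subsection{From Polynomial Time to Sublinear Time.}

We run the algorithm of \cite{MS24} as a black box. Its output has few frequencies, so most of the circle is empty. Distant clusters of frequencies span nearly orthogonal spaces. Hence shortening the long empty arcs changes every singular value by at most a constant factor. This produces an instance of dimension $\poly(k,\log(d/\delta))$, to which we apply Theorem \ref{thm:exist}.

\subsection{Other related work.}

For infinite Hankel matrices and the spectral norm, structure costs nothing, by the theorem of Adamyan, Arov and Krein \cite{AAK71}. For finite Toeplitz matrices, Beylkin and Monz\'on \cite{BM02} build short exponential sums from the roots of eigenpolynomials.

The algorithm of \cite{MS24} extends the Fourier interpolation method of Chen, Kane, Price and Song \cite{CKPS16}, who also use the near orthogonality of distant clusters. The sample complexity of Fourier interpolation has since been reduced; see \cite{CCSW26,Zha26}. The outputs there are not required to have close to $k$ frequencies or positive weights.

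Our convex program is a weighted form of total variation regularization. Reweighting is a known way to encourage low rank \cite{FHB03,YX16}. Reading the support off a dual polynomial is also standard \cite{DP15,DDP17}; those works control the number of spikes when the noise is small compared with the separation and the weights. Our contribution is a weight that controls this number for every input.

\section{Notation and preliminaries}

\subsection{General notation.}

We write $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ for bounds up to absolute constant factors. They never hide additive constants. The eigenvalues of $T$ are $\lambda_1\ge\dots\ge\lambda_d$. PSD Toeplitz matrices are always real symmetric.

Running times count operations on real numbers. We treat eigendecomposition and polynomial root finding as exact operations whose cost is polynomial in the dimension or degree. Convex programs are solved only approximately, by the ellipsoid method \cite{GLS88}.

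\subsection{Fourier analytic notation.}

Put $n=d-1$. We work on the circle $\TT_n=\R/n\Z$, where $|x-x'|$ is the wrap-around distance. A \emph{cell} is an arc $[j,j+1]$ with $j\in\Z$. Let
\[
z(x)=e^{2\pi ix/n},\qquad t(x)=\cos(2\pi x/n),\qquad v(x)=n^{-1/2}(1,z,\dots,z^n)^T,\qquad T[\nu]=\int vv^*\,d\nu .
\]
We write $\nu(f)=\int f\,d\nu$ and $\|f\|^2=\int_{\TT_n}|f|^2dx$. Primes on functions denote derivatives in $x$. If $\mu$ is even and $f$ is a polynomial in $z$ of degree at most $n$, then $\mu(|f|^2)/\|f\|^2$ is the Rayleigh quotient of $T[\mu]$ at the coefficient vector of $f$.

\begin{fact}[Carath\'eodory representation; see \cite{Pis73}]\label{fact:car}
Every PSD Toeplitz matrix equals $T[\mu]$ for an even, finitely supported $\mu\ge0$, which is computable in polynomial time. If the matrix is singular, then $\mu$ is unique and its number of atoms equals the rank.
\end{fact}

Let $\cM g(x)=\int_{\TT_n}|g(u)|(1+|x-u|^2)^{-1}du$. For every trigonometric polynomial $f=\sum_{|j|\le n}f_jz^j$ and every $g\in L^2$,
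\begin{equation}\label{eq:bern}
|f|+|f'|+|f''|\lesssim\cM f,\qquad \sum_{\text{cells }I}\max_I(\cM g)^2\lesssim\|g\|^2 .
\end{equation}
For the first bound, write $f=f*\chi$ with a fixed Schwartz function $\chi$ whose Fourier transform is $1$ on $[-1,1]$. The second follows from Young's inequality, because $\cM g$ varies by a constant factor on a cell. In particular, $f$, $f'$ and $f''$ are bounded pointwise by $O(\min\{\|f\|_\infty,\|f\|\})$.

Let $\rho(x)$ be the distance from $x$ to $\{0,n/2\}$. The product formula for a difference of cosines gives, for $x,u\in[0,n/2]$,
\begin{equation}\label{eq:cos}
|t(x)-t(u)|\asymp n^{-2}|x-u|\big(\rho(u)+|x-u|\big),\qquad |t'(u)|\asymp n^{-2}\rho(u).
\end{equation}

\subsection{Tools from prior work.}

\begin{fact}[Theorem 1 of \cite{MS24}]\label{fact:ms}
Let $T$ be PSD Toeplitz and let $E$ be arbitrary. With query access to $T+E$, one can compute in $\poly(k,\log(d/\delta))$ time a real signed measure $\wh\mu$ with $\poly(k,\log(d/\delta))$ atoms such that $\wh T=T[\wh\mu]$ satisfies \eqref{eq:ms} with probability at least $0.9$.
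\end{fact}

We may assume that $\wh\mu$ is even. Symmetrizing it replaces $\wh T$ by its real part, which cannot increase the error.

\begin{fact}[Restricted invertibility]\label{fact:ri}
Let $u_1,\dots,u_M\in\R^a$ satisfy $\sum_iu_iu_i^T=I$, and let $0\le b<a$ be an integer. In polynomial time one can select $a-b$ of the vectors whose Gram matrix has smallest eigenvalue at least $\max\{b,1\}^2/(4aM)$.
\end{fact}

For $b\ge1$ this follows from Theorem 2 of Spielman and Srivastava \cite{SS12}, which gives the bound $(\sqrt a-\sqrt{a-b})^2/M$. For $b=0$, choose a basis greedily, and exchange one vector at a time while this more than doubles the volume. The initial volume is at least $M^{-a/2}$ and no volume exceeds $1$, so there are polynomially many exchanges. Every $u_i$ has coordinates of size at most $2$ in the final basis $B$. Hence $\|B^{-1}\|_F^2=\sum_i\|B^{-1}u_i\|_2^2\le4aM$.

\begin{fact}[Theorem 2.3 of \cite{Erd16}]\label{fact:nik}
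If $g$ is a linear combination of $M$ functions $e^{i\omega s}$ with real $\omega$, then $\max_{[0,1]}|g|\le\frac{\pi M}{2}\|g\|_{L^2[0,1]}$.
\end{fact}

\section{Rank Reduction for PSD Toeplitz Matrices}\label{sec:reduce}

Theorem \ref{thm:exist} follows by rescaling from the next lemma, which we prove in Sections \ref{sec:Q} to \ref{sec:program}.

\begin{lemma}\label{lem:core}
There is an absolute constant $C_0$ with the following property. Let $\kappa\ge1$ and $W\ge2$. Let $T$ be PSD Toeplitz with $\sum_i\min\{\lambda_i,1\}^2\le\kappa$ and with at most $k_1\le\kappa$ eigenvalues above $1$. Suppose that
\[
r_0:=k_1+1+C_0\kappa/W<n .
\]
Then there is a PSD Toeplitz matrix $T^\star$ of rank at most $r_0$ with $\|T-T^\star\|_F\le W^{O(1)}\sqrt\kappa$.
\end{lemma}

\subsection{A subspace closed under division.}\label{sec:Q}

Write $T=T[\mu]$ as in Fact \ref{fact:car}. We first discard the diffuse part of $\mu$.

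\begin{lemma}\label{lem:trunc}
There is a symmetric set, covered by $O(\kappa)$ cells, such that restricting $\mu$ to it changes $T$ by $O(\sqrt\kappa)$ in Frobenius norm.
\end{lemma}

\begin{proof}
Let $I_j=[j/2,(j+1)/2]$ and $\mu_1=\frac12\sum_j\mu|_{I_j}/\max\{1,\mu(I_j)\}$. Every cell has $\mu_1$-mass $O(1)$, so $\|T[\mu_1]\|_2\lesssim1$ by \eqref{eq:bern}. Also $0\preceq T[\mu_1]\preceq T$. Thus the $i$th eigenvalue of $T[\mu_1]$ is $O(\min\{\lambda_i,1\})$. Since $|v(x)^*v(u)|\gtrsim1$ for $|x-u|\le1/2$,
\[
\sum_j\mu_1(I_j)^2\lesssim\iint|v(x)^*v(u)|^2\,d\mu_1(x)\,d\mu_1(u)=\|T[\mu_1]\|_F^2\lesssim\kappa .
\]
So only $O(\kappa)$ of the arcs have $\mu(I_j)>1$. Keep their union. The discarded measure is at most $2\mu_1$, and its matrix has Frobenius norm $O(\sqrt\kappa)$.
\end{proof}

The restriction only decreases eigenvalues, so it preserves the hypotheses of Lemma \ref{lem:core}. From now on we assume that $\mu$ is supported on $O(\kappa)$ cells.

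The next lemma is a finite form of Pontryagin's invariant subspace theorem \cite{Pon44}. We give a constructive proof.

\begin{lemma}\label{lem:Q}
There is a polynomial $Q(z)$ with $\deg Q\le k_1+1$ and $n-\deg Q=2m$ for an integer $m\ge1$, such that $|Q|$ is even on $\TT_n$ and
\begin{equation}\label{eq:small}
\mu(|f|^2)\le2\|f\|^2\qquad\text{for all }f\in V^+:=\{Qz^mP(t):P\in\R[t],\ \deg P\le m\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta\in(1,2)$ that is not an eigenvalue of $T$. The matrix $T$ commutes with reversal of coordinates. The symmetric and antisymmetric vectors correspond to the spaces
\[
\{w_\pm z^{N_\pm}P(t):\deg P\le N_\pm\},\qquad 2N_\pm+\deg w_\pm=n .
\]
Here $(w_+,w_-)$ is $(1,1-z^2)$ for even $n$ and $(1+z,1-z)$ for odd $n$. Let $k_\pm$ count the eigenvalues above $\theta$ on each space. We have $k_++k_-\le k_1$ and $\deg w_++\deg w_-=2$. So one of the two spaces, with parameters $w,N,k_0$, satisfies $\deg w+2k_0\le k_1+1<n$.

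For a polynomial $F$, define $H(F)=\int F(t)|w|^2(\theta\,dx-d\mu)$. On real polynomials of degree at most $N$, the form $H(P^2)$ is nondegenerate and has $k_0$ negative eigenvalues. By nondegeneracy, there are a monic $R_0$ of degree $N+1$ and an $R_1$ of degree at most $N$ such that, whenever $\deg P\le N$,
\[
H(R_0P)=0,\qquad H(R_1P)=\text{the coefficient of $t^N$ in }P .
\]
These two polynomials are coprime. Indeed, for a common root $a$, applying $H$ to $R_0\frac{R_1}{t-a}=R_1\frac{R_0}{t-a}$ would give $0=1$. Hence $R=R_0+bR_1$ has simple roots $t_0,\dots,t_N$ for all but $O(N)$ real values of $b$.

Since $H(RP)=0$ for $\deg P<N$, division by $R$ gives a formula $H(F)=\sum_jc_jF(t_j)$ valid for $\deg F\le2N$. Conjugate roots have conjugate weights, and no weight vanishes. In the form $H(P^2)$, a real root contributes one eigenvalue with the sign of $c_j$. A conjugate pair contributes one eigenvalue of each sign.

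Let $q$ be the monic polynomial whose roots are the real $t_j$ with $c_j<0$ and one member of each conjugate pair. Then $\deg q=k_0$. For real $P$ with $\deg P\le N-k_0$, only real roots with positive weights contribute to $H(q\bar qP^2)$, so this number is nonnegative. Take $Q=wz^{k_0}q(t)$ and $m=N-k_0$.
\end{proof}

Let $V\subset V^+$ be the subspace with $\deg P<m$. Both are real vector spaces, and $|f|$ is even for $f\in V^+$. At a fixed point $x$, the values of all $f\in V^+$ lie on one line through the origin of $\C$. We identify this line with $\R$ when interpolating. Put $dS=dx+d\mu$ and let $\|\cdot\|_S$ be the norm of $L^2(S)$. On $V^+$ we have $\|f\|^2\le\|f\|_S^2\le3\|f\|^2$.

\subsection{A global oscillation.}

Let $\cH=\{QF:F\in\C[z],\ \deg F<2m\}$, which contains $V$. Let $K(x,u)$ be its reproducing kernel in $L^2(S)$, and put
\[
K(x)=K(x,x)=\max_{0\ne f\in\cH}|f(x)|^2/\|f\|_S^2 .
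\]
This is an even trigonometric polynomial of degree less than $n$. Elements of $\cH$ have degree less than $n$, so Cauchy--Schwarz gives $0\le K\le1$.

Let $\varphi$ be the orthogonal polynomial of degree $2m$ for the even measure $|Q|^2dS$, with positive leading coefficient and $\|Q\varphi\|_S^2=n$. It has real coefficients, and its roots lie in the open unit disc \cite{Sim05}. Define the amplitude $A$ and the continuous phase $\psi$ by
\[
A=|Q\varphi|,\qquad z^{-m}\varphi=|\varphi|e^{i\pi\psi},\qquad\psi(0)=0 .
\]
Then $\psi$ is odd and increases by $2m$ around the circle. The Christoffel--Darboux formula \cite[Section 2.2]{Sim05} gives $\psi'>0$ and
\begin{equation}\label{eq:cd}
|K(x,u)|=A(x)A(u)\frac{|\sin\pi(\psi(x)-\psi(u))|}{n|\sin(\pi(x-u)/n)|},\qquad K=A^2\psi' .
\end{equation}
When $Q=1$ and $\mu=0$ we have $A=\psi'=1$. We measure the deviation from this case by
\[
h=(A-1)^2+(\sqrt{\psi'}-1)^2 .
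\]

\begin{lemma}\label{lem:defect}
$\displaystyle\int(1-K)\,dx+\mu(K)+\mu(A^2)+\int h\,dx\lesssim\kappa$.
\end{lemma}

\begin{proof}
Let $\Phi=\int(1-K)\,dx$. Since $\int K\,dS=2m$, we have $\Phi=\deg Q+\mu(K)$. From $A+\sqrt{\psi'}\ge2K^{1/4}\ge2K$ we get $h\le A^2+\psi'+2-4K$. Integrate this using $\int A^2dx=n-\mu(A^2)$ and $\int\psi'dx\le n$. The result is
\begin{equation}\label{eq:identity}
\mu(A^2)+\int h\,dx\le4\Phi .
\end{equation}
It remains to show that $\Phi\lesssim\kappa$. By the reproducing property,
\[
\mu(K)=\iint|K(x,u)|^2d\mu(x)\,d\mu(u)+\int\Big(\int|K(x,u)|^2d\mu(x)\Big)du .
\]
Let $\beta_i\le\lambda_i$ be the eigenvalues of the compression of $T$ to $\cH$. The first term equals $\sum_i(\beta_i/(1+\beta_i))^2$, which is at most $\kappa$.

In the second term the inner integral is at most $K(u)\le1$. The points $u$ within distance $1000$ of $\supp\mu$ therefore contribute $O(\kappa)$. The points with $A(u)>11$ contribute at most $4\Phi/100$, by \eqref{eq:identity}. At all other points, \eqref{eq:cd} gives $|K(x,u)|^2\le121A(x)^2/(4|x-u|^2)$. These contribute at most $\frac{121}{2000}\mu(A^2)\le\Phi/4$. Altogether $\Phi\le O(\kappa)+\Phi/2$.
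\end{proof}

Our first oscillating polynomial is $y_0=Qz^m\operatorname{Re}(z^{-m}\varphi)\in V^+$. It satisfies $|y_0|=A|\cos\pi\psi|$. For every arc $I$,
\begin{equation}\label{eq:osc}
\int_I|y_0|^2dx\ge\frac{|I|}8-3\int_Ih\,dx-1 .
\end{equation}
This follows from $A^2\ge\psi'/2-2h$, from $\int_I\psi'\cos^2\pi\psi\ge\frac12\int_I\psi'-1$, and from $\psi'\ge\frac12-h$. In the other direction, \eqref{eq:bern} applied to $Q\varphi$ gives
\begin{equation}\label{eq:A}
|y_0|\le A\lesssim1+\cM(A-1),\qquad\text{where }\|A-1\|^2\lesssim\kappa .
\end{equation}

The \emph{Gauss nodes} are the $2m$ points $\xi$ with $\psi(\xi)\in\frac12+\Z$. They form $m$ pairs $\pm\xi$ with $\xi\in(0,n/2)$. In particular, the polynomial in $t$ that defines $y_0$ has degree exactly $m$, so $y_0\notin V$.

By the Christoffel--Darboux formula, the reproducing kernels of the measure $|Q|^2dS$ at the Gauss nodes are mutually orthogonal. Normalizing them and multiplying by $Q$ gives an orthonormal basis $(e_\xi)$ of $\cH$ with
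\begin{equation}\label{eq:e}
|e_\xi(x)|^2=\frac{|y_0(x)|^2}{\psi'(\xi)\,n^2\sin^2(\pi(x-\xi)/n)} .
\end{equation}
The coefficient of $f=QF$ along $e_\xi$ vanishes when $F$ vanishes at $\xi$. If $K(\xi)>0$, its modulus is $|f(\xi)|/\sqrt{K(\xi)}$.

Call $\xi$ \emph{light} if $K(\xi)\ge1/2$, and \emph{heavy} otherwise. There are $O(\kappa)$ heavy nodes. Indeed, $|K'|\lesssim1$ and $\int(1-K)\lesssim\kappa$, so they lie in $O(\kappa)$ cells. Moreover, a cell $I$ contains at most $1+\int_I\psi'\le3+2\int_Ih$ Gauss nodes.

A light node $\xi$ is at distance $\gtrsim1$ from every other Gauss node. This is because $K(\cdot,\xi)$ is bounded by $1$, hence has derivative $O(1)$, and vanishes at the other nodes. Applying this to $-\xi$ gives $\rho(\xi)\gtrsim1$.

\subsection{Replacing the heavy nodes.}

\begin{lemma}\label{lem:nodes}
There are a set $Z\subset(0,n/2)$ and a nonzero $y\in V^+$ with the following properties.
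\begin{enumerate}
\item $|Z|\ge m-O(\kappa/W)$, each cell contains $O(1)$ points of $Z$, and $\rho\gtrsim1$ on $Z$.
\item For each $\zeta\in Z$, some $\ell_\zeta\in V$ vanishes on $Z\setminus\{\zeta\}$ and has $|\ell_\zeta(\zeta)|=1$ and $\|\ell_\zeta\|_S^2\lesssim W^3$.
\item $y$ vanishes on $Z$, and $\|y-y_0\|_S^2\lesssim W^3\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of light nodes in $(0,n/2)$, and let $U=\{f\in V:f|_\Lambda=0\}$. Then $\dim U=m-|\Lambda|\lesssim\kappa$, and $U$ lies in the span of the $e_\xi$ with $\xi$ heavy. The new nodes will come from the grid $\Gamma=(\frac14+\frac12\Z)\cap(0,n/2)$. By discrete orthogonality and evenness, $\sum_{x\in\Gamma}|f(x)|^2=\|f\|^2$ for $f\in V$.

\medskip\noindent\textbf{Most of $U$ is concentrated on few grid points.} For heavy $\xi$, put $u_\xi=1/\psi'(\xi)$. Let $B_\xi$ be the arc with center $\xi$ and radius
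\[
R_\xi=\min\{n/2,\ \max\{1,u_\xi/100\}\}.
\]
We claim that $R_\xi\le20(1+\int_{B_\xi}h)$. We may assume $R_\xi>1$, so that $R_\xi\le u_\xi/100$. Since $\|e_\xi\|\le1$, equation \eqref{eq:e} gives $\int_{B_\xi}|y_0|^2\le\pi^2R_\xi^2/u_\xi\le R_\xi/10$. Comparing with \eqref{eq:osc} proves the claim.

By the claim, the radii in any disjoint family of these arcs sum to $O(\kappa)$. Choose such a family greedily in order of decreasing radius. Every $B_\xi$ meets a chosen arc that is at least as large. So the union of the $W$-fold dilates of all the $B_\xi$ contains $O(W\kappa)$ points of $\Gamma$. By \eqref{eq:A} and \eqref{eq:bern}, $A$ exceeds a large absolute constant at only $O(\kappa)$ points of $\Gamma$. Let $\Gamma_0$ consist of the grid points of these two kinds.

Consider the quadratic form $F(f)=\sum_{x\in\Gamma\setminus\Gamma_0}|f(x)|^2$. If some $R_\xi$ equals $n/2$, then $F=0$. Otherwise \eqref{eq:e} gives $F(e_\xi)\lesssim u_\xi/(WR_\xi)\lesssim1/W$ for each heavy $\xi$. Thus the trace of $F$ on $U$, relative to $\|\cdot\|_S$, is $O(\kappa/W)$. It follows that $F(f)\le\|f\|_S^2/6$ on a subspace $U_1\subseteq U$ of codimension $O(\kappa/W)$. Hence
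\[
\sum_{x\in\Gamma_0}|f(x)|^2\ge\|f\|_S^2/6\qquad\text{for all }f\in U_1 .
\]

\medskip\noindent\textbf{Selecting the nodes.} Give $U_1$ the norm of $\ell_2(\Gamma_0)$. Apply Fact \ref{fact:ri} to the evaluations at the points of $\Gamma_0$, with $b=\lfloor\kappa/W\rfloor$. If $\dim U_1\le b$, select nothing. We obtain a set $Z_1\subseteq\Gamma_0$ with $\dim U_1-\kappa/W\le|Z_1|\le\dim U_1$. The eigenvalue bound is $\gtrsim(\kappa/W)^2/(\kappa\cdot W\kappa)=W^{-3}$. So any data $a$ on $Z_1$ have an interpolant $\mathcal Ia\in U_1$ with
\[
\|\mathcal Ia\|_S^2\lesssim W^3\|a\|_2^2 .
\]
In particular, $Z_1$ is disjoint from $\Lambda$. The set $Z=\Lambda\cup Z_1$ has property 1.

For $\zeta\in Z_1$, let $\ell_\zeta$ be the interpolant of the indicator of $\zeta$. For $\zeta\in\Lambda$, let $\ell\in V$ be a multiple of $y_0/(t-t(\zeta))$ with $|\ell(\zeta)|=1$. Only its coefficients along $e_{\pm\zeta}$ are nonzero, so $\|\ell\|_S^2=2/K(\zeta)\le4$. Put $\ell_\zeta=\ell-\mathcal I(\ell|_{Z_1})$. This proves property 2.

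Finally, put $y=y_0-\mathcal I(y_0|_{Z_1})$. It is nonzero because $y_0\notin V$. By \eqref{eq:A} and \eqref{eq:bern}, $\sum_{Z_1}|y_0|^2\lesssim|Z_1|+\kappa\lesssim\kappa$. This proves property 3.
\end{proof}

Property 2 implies that $Q$ does not vanish on $Z$. So if $f\in V^+$ vanishes at $\zeta\in Z$, then $f/(t-t(\zeta))\in V$.

\subsection{Making the zeros steep.}

\begin{lemma}\label{lem:slopes}
There are a set $Z'\subseteq Z$ with $|Z'|\ge m-O(\kappa/W)$ and a finite family $\mathcal G\subset V^+$ of functions that vanish on $Z'$, such that $\sum_{g\in\mathcal G}\mu(|g|^2)\le W^{O(1)}\kappa$. Moreover, for each $\zeta\in Z'$ some $g\in\mathcal G$ satisfies
\[
|g'(\zeta)|\ge W^{-O(1)},\qquad |g''|\le W^{O(1)}\ \text{ on }[\zeta-1,\zeta+1].
\]
\end{lemma}

\begin{proof}
Put $L=1000W^4$. If $n/2\ge L$, partition $[0,n/2]$ into intervals with lengths between $L$ and $2L$, called windows. Otherwise use a single window. A window is \emph{regular} if $|y|\ge1/5$ somewhere in it.

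Suppose first that $n/2\ge L$. If a window $I$ has $\int_I(h+|y-y_0|^2)\le|I|/100$, then \eqref{eq:osc} gives $\|y\|_{L^2(I)}\ge(0.3-0.1)\sqrt{|I|}$, so $I$ is regular. Hence only $O(W^3\kappa/L)=O(\kappa/W)$ windows are irregular. We also have $\mu(|y|^2)\lesssim\mu(A^2)+W^3\kappa\lesssim W^3\kappa$. Next,
\[
|y''|\lesssim1+\cM\big(|A-1|+|y-y_0|\big),
\]
so by \eqref{eq:bern}, $|y''|\lesssim W^2$ outside $O(\kappa/W)$ exceptional cells.

If $n/2<L$, rescale $y$ so that $\|y\|_\infty=1$. The single window is then regular, $|y''|\lesssim1$ everywhere, and $\mu(|y|^2)\le2n\le4L$ by \eqref{eq:small}.

\medskip\noindent\textbf{Few windows contain a flat zero.} Call $\zeta\in Z$ \emph{flat} if $|y'(\zeta)|<\eta:=c_1L^{-2}W^{-3/2}$, where $c_1>0$ is a small absolute constant. Consider the regular windows that contain a flat node. At least half of them have positions of the same parity. List these from left to right as $I_1,\dots,I_b$. Then $I_i$ and $I_j$ are at distance at least $L|i-j|$.

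In $I_i$ choose a flat node $\zeta_i$ and a point $x_i$ with $|y(x_i)|\ge1/5$. Define
\[
f_i=\big(t(x_i)-t(\zeta_i)\big)\Big(\frac{y}{t-t(\zeta_i)}-a_i\ell_{\zeta_i}\Big)\in V,
\]
where $a_i\in\R$ is chosen so that $f_i(\zeta_i)=0$. Thus $|a_i|=|y'(\zeta_i)|/|t'(\zeta_i)|$. Every $f_i$ vanishes on $Z$. So the $b\times b$ matrix
\[
N_{ij}=\frac{f_i(x_j)}{y(x_j)}=\frac{t(x_i)-t(\zeta_i)}{t(x_j)-t(\zeta_i)}-a_i\big(t(x_i)-t(\zeta_i)\big)\frac{\ell_{\zeta_i}(x_j)}{y(x_j)}
\]
has rank at most $m-|Z|\lesssim\kappa/W$.

The first term is $1$ on the diagonal. By \eqref{eq:cos} it is $O(1/|i-j|)$ off the diagonal. In the second term, \eqref{eq:cos} and $\rho(\zeta_i)\gtrsim1$ give $|a_i(t(x_i)-t(\zeta_i))|\lesssim\eta L^2$, while \eqref{eq:bern} gives $\sum_j|\ell_{\zeta_i}(x_j)|^2\lesssim W^3$. For small $c_1$, each row of the second term therefore has norm at most $1/2$. So $\tr N\ge b/2$ and $\|N\|_F^2\lesssim b$. The inequality $(\tr N)^2\le\rank(N)\|N\|_F^2$ now gives $b\lesssim\kappa/W$.

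\medskip\noindent\textbf{Repairing a window.} We have shown that $O(\kappa/W)$ windows are irregular or contain a flat node. In each such window that meets $Z$, discard one node $\omega$. For every other node $\zeta$ of that window, put
\[
g_\zeta=\ell_\zeta\,\frac{t-t(\zeta)}{t-t(\omega)}\in V .
\]
This function vanishes on $Z\setminus\{\omega\}$. By \eqref{eq:cos},
\[
|g_\zeta'(\zeta)|=\frac{|t'(\zeta)|}{|t(\zeta)-t(\omega)|}\gtrsim L^{-2},\qquad |g_\zeta(x)|\lesssim|\ell_\zeta(x)|\Big(1+\frac{L^2}{|x-\omega|}\Big)\quad\text{on }[0,n/2].
\]
Since $\ell_\zeta(\omega)=0$, we have $|\ell_\zeta(x)|\lesssim\|\ell_\zeta\|\min\{1,|x-\omega|\}$. Thus $\|g_\zeta\|\lesssim L^2W^{3/2}$. By \eqref{eq:bern} and \eqref{eq:small}, both $\|g_\zeta''\|_\infty$ and $\mu(|g_\zeta|^2)$ are $W^{O(1)}$.

Let $\mathcal G$ consist of $y$ and these $O(L\kappa/W)$ functions. Obtain $Z'$ from $Z$ by removing the nodes $\omega$ and all nodes within distance $1$ of an exceptional cell. A node $\zeta\in Z'$ uses $g_\zeta$ if its window was repaired, and uses $y$ otherwise.
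\end{proof}

\subsection{The convex program.}\label{sec:program}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Let $p_0=\sum_{g\in\mathcal G}|g|^2$. For $\zeta\in Z'$ we have $p_0(\zeta)=0$ and $K(\zeta)\ge\|\ell_\zeta\|_S^{-2}\gtrsim W^{-3}$. The bound $|\ell_\zeta'|\lesssim W^{3/2}$ shows that distinct nodes are $\gtrsim W^{-3/2}$ apart.

Recall that $|K'|\lesssim1$. Using this, Lemma \ref{lem:slopes} and Taylor's theorem, we can choose positive numbers $\alpha,\beta,\vartheta\le1$, each at least $W^{-O(1)}$, with the following properties. The arcs $J_\zeta=[\zeta-\alpha,\zeta+\alpha]$ for $\zeta\in Z'$ are disjoint and lie in $(0,n/2)$. On them $K\ge2\vartheta$, and at their endpoints $p_0\ge4\beta$.

Put $p=K+p_0/\beta$. This is an even, nonnegative trigonometric polynomial of degree at most $n$. It satisfies $\mu(p)\le W^{O(1)}\kappa$, and for $\zeta\in Z'$,
\begin{equation}\label{eq:wells}
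p(\zeta)\le1,\qquad p(\zeta\pm\alpha)\ge4,\qquad p\ge2\vartheta\ \text{ on }J_\zeta .
\end{equation}
Choose $\gamma=W^{O(1)}$ so that $4\mu(p)/\gamma\le\vartheta^2\kappa/W$, and consider
\begin{equation}\label{eq:program}
\min_{\nu\ge0\text{ even}}\ \tfrac12\|T[\nu]-T\|_F^2+\gamma\,\nu(p).
\end{equation}
The number $\nu(p)$ is a linear function of $T[\nu]$. So this is a strongly convex problem over the closed cone of PSD Toeplitz matrices. Let $T^\star=T[\nu^\star]$ be its solution, and put $X=T^\star-T$. Comparison with $\nu=\mu$ gives the error bound
\[
\|X\|_F^2\le2\gamma\mu(p)\le W^{O(1)}\kappa .
\]

To bound the rank, put $e(x)=v(x)^*Xv(x)/\gamma$ and $\sigma=p+e$. Both are even. Adding mass at $\pm x$ cannot improve $\nu^\star$, so $\sigma\ge0$. Rescaling cannot improve $\nu^\star$, so $\nu^\star(\sigma)=0$. Hence $\nu^\star$ is supported on the zeros of $\sigma$.

If $X_j$ is the entry on the $j$th diagonal of $X$, Parseval's identity gives
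\[
\|e\|^2=\frac1{\gamma^2n}\sum_{|j|\le n}(d-|j|)^2X_j^2\le\frac{2\|X\|_F^2}{\gamma^2}\le\frac{\vartheta^2\kappa}{W}.
\]
By \eqref{eq:bern}, $|e|\le\vartheta$ outside $O(\kappa/W)$ cells. These cells meet $O(\kappa/W)$ of the arcs $J_\zeta$. On each remaining arc, \eqref{eq:wells} shows that $\sigma>0$ and $\sigma(\zeta)\le2<3\le\sigma(\zeta\pm\alpha)$. So $\sigma$ has a positive local minimum in that arc, and another in its mirror image.

For a suitable absolute constant $C_0$, the number of positive local minima is thus at least
\[
2m-C_0\kappa/W\ge n-r_0>0 .
\]
In particular, at least one arc remains, so $\sigma$ is not constant. Its derivative has at most $2n$ zeros, so $\sigma$ has at most $n$ local minima. Every zero of $\sigma$ is a local minimum. Therefore $\nu^\star$ has at most $r_0$ atoms.
\end{proof}

\subsection{Rescaling and extracting the frequencies.}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
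Put $s=r-k$. If $T=T_k$, return $T$. If $r=n$, return $T-\lambda_dI$, whose error is
\[
\sqrt d\,\lambda_d\le\sqrt{d/(d-k)}\,\|T-T_k\|_F\le\sqrt{r/s}\,\|T-T_k\|_F .
\]

Otherwise, scale $T$ so that $\|T-T_k\|_F^2=s/2$. The number $k_1$ of eigenvalues above $1$ is then strictly less than $k+s/2$, and $\sum_i\min\{\lambda_i,1\}^2\le r$. Apply Lemma \ref{lem:core} with $\kappa=r$ and $W=\max\{2,2C_0r/s\}$. Then $r_0<r+1\le n$, so $T^\star$ has rank at most $r$. Its error is at most $W^{O(1)}\sqrt{2r/s}\,\|T-T_k\|_F$. This proves existence.

The construction of $p$ uses linear algebra, root finding and Fact \ref{fact:ri}, so it takes $\poly(d)$ time. The coefficients of $\gamma p$ are at most $\poly(d)$, and $\|T\|_F\gtrsim1$. For any $\tau\in(0,\|T\|_F)$, the ellipsoid method therefore finds a symmetric Toeplitz matrix within $\tau$ of $T^\star$ in time $\poly(d,\log(\|T\|_F/\tau))$.

We round this matrix by Pisarenko's method \cite{Pis73}. The smallest eigenvalue of its leading $(r+1)\times(r+1)$ block has size at most $\tau$. Subtract that eigenvalue from the diagonal of the block, and apply Fact \ref{fact:car} to the result. This gives an even measure $\nu\ge0$ on $\TT_n$ with at most $r$ atoms. The numbers $\Delta_j=\frac1n(\nu-\nu^\star)(z^j)$ satisfy $|\Delta_j|\le2\tau$ for $|j|\le r$.

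Let $R=\sum_lR_lz^l$ be a monic polynomial of degree $r$ that has all its roots on the unit circle and vanishes on $\supp\nu^\star$. Then $\sum_l|R_l|\le2^r$, so $\frac1n\nu(|R|^2)\le2\cdot4^r\tau$. By Cauchy--Schwarz, for every $j$,
\[
\Big|\sum_lR_l\Delta_{j+l}\Big|=\frac1n|\nu(z^jR)|\le2^r\sqrt{2\tau(\|T^\star\|_F+2\tau)} .
\]
Induction on $j$ gives $\|T[\nu]-T^\star\|_F\le2^{O(d^2)}\sqrt{\tau\|T\|_F}$. It suffices to take $\tau=\delta^22^{-C_1d^2}\|T\|_F$ for a large constant $C_1$.
\end{proof}

\section{The Sublinear Time Algorithm}\label{sec:sublinear}

We first show that a sparse measure can be moved to a short circle. We then combine this with Fact \ref{fact:ms} and Theorem \ref{thm:exist}.

\subsection{Shortening the circle.}

Fix an integer $M\ge1$. Put $G=C_2M^3$ and $D=C_3M^9$, where $C_2$ and then $C_3$ are large absolute constants. Let $X\subset\TT_n$ have at most $M$ points. Join two points of $X$ if their distance is less than $G$, and call the connected components \emph{clusters}. Each cluster has diameter at most $MG$.

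Let $\mathsf G$ be the Gram matrix of the vectors $v(x)$ for $x\in X$. Let $\mathsf G^0$ be block diagonal by clusters, with entries $\mathsf G^0_{xu}=\int_0^1e^{2\pi i(u-x)s}ds$ inside a cluster. Here differences of points are represented in $[-n/2,n/2]$.

\begin{lemma}\label{lem:gram}
If $n\ge D$, then $\frac12\mathsf G^0\preceq\mathsf G\preceq2\mathsf G^0$.
\end{lemma}

\begin{proof}
In this proof, norms of functions are taken in $L^2[0,1]$. Let $\mathcal E$ be spanned by at most $M$ functions $e^{2\pi i\omega s}$, and let $\partial$ be differentiation on $\mathcal E$. Integration by parts gives
\begin{equation}\label{eq:parts}
\langle\partial f,g\rangle+\langle f,\partial g\rangle=f(1)\overline{g(1)}-f(0)\overline{g(0)} .
\end{equation}
By Fact \ref{fact:nik}, $\|\partial+\partial^*\|_F\lesssim M^2$. In an orthonormal basis that makes $\partial$ triangular, it follows that
\begin{equation}\label{eq:schur}
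\partial=2\pi i\operatorname{diag}(\omega)+N,\qquad\|N\|_F\lesssim M^2 .
\end{equation}

Now take two such spaces whose frequency sets are at distance at least $G$. Let $J$ be the matrix of inner products between their triangularizing bases, so that $\|J\|_2\le1$. By \eqref{eq:parts}, $\|\partial_2^*J+J\partial_1\|_F\lesssim M^2$. Substituting \eqref{eq:schur} gives $G\|J\|_F\lesssim M^2$. For large $C_2$, functions $f$ and $g$ from the two spaces therefore satisfy
\begin{equation}\label{eq:orth}
|\langle f,g\rangle|\le\|f\|\|g\|/(8M).
\end{equation}

Choose a point $x_l$ in each cluster $l$. For $a\in\C^X$, put $g_l(s)=\sum_{x\in l}a_xe^{2\pi i(x-x_l)s}$. Then $a^*\mathsf G^0a=\sum_l\|g_l\|^2$ and $a^*\mathsf Ga=\sum_{l,l'}\Sigma_{ll'}$, where
\[
\Sigma_{ll'}=\frac1n\sum_{j=0}^ne^{2\pi i\Delta j/n}F(j/n),\qquad F=g_l\overline{g_{l'}},\qquad\Delta=x_l-x_{l'} .
\]
To estimate one such term, normalize $\|g_l\|=\|g_{l'}\|=1$. By \eqref{eq:schur} and Fact \ref{fact:nik}, the supremum of $|F|$ plus the total variation of $F$ is at most some $B\asymp MG$.

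If $|\Delta|\ge4MB$, summation by parts gives $|\Sigma_{ll'}|\le B/(2|\Delta|)\le1/(8M)$. Otherwise $\Sigma_{ll'}$ differs from $\int_0^1e^{2\pi i\Delta s}F(s)\,ds$ by $O(MB^2/n)\le1/(8M)$. This integral is $1$ if $l=l'$, and is bounded by \eqref{eq:orth} if $l\ne l'$. Undoing the normalization and summing,
\[
|a^*(\mathsf G-\mathsf G^0)a|\le\frac1{4M}\Big(\sum_l\|g_l\|\Big)^2\le\frac14\,a^*\mathsf G^0a .\qedhere
\]
\end{proof}

Let $\nu$ be a signed measure on $X$, with diagonal weight matrix $\mathsf D$. The nonzero singular values of $T[\nu]$ are those of $\mathsf G^{1/2}\mathsf D\mathsf G^{1/2}$. By Lemma \ref{lem:gram}, they are within a factor $2$ of those of the block diagonal matrix $(\mathsf G^0)^{1/2}\mathsf D(\mathsf G^0)^{1/2}$. This has two consequences when $n\ge D$.
\begin{enumerate}
\item[(a)] Deleting whole clusters increases $\|T[\nu]\|_F$ by a factor of at most $4$.
\item[(b)] Suppose that the clusters are translated onto another circle $\TT_{n'}$ with $n'\ge D$, and stay at mutual distance at least $G$. Then each singular value changes by a factor of at most $4$.
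\end{enumerate}

\subsection{Noisy Toeplitz recovery.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $r\le2k$, since the guarantee for $r=2k$ implies the guarantee for larger $r$. Put
\[
\mathcal N=\|E\|_F+\|T-T_k\|_F+\delta\|T\|_F .
\]
Compute the even measure $\wh\mu$ of Fact \ref{fact:ms}, and condition on $\|T-T[\wh\mu]\|_F\lesssim\mathcal N$. The rest of the algorithm is deterministic. Let $M=|\supp\wh\mu|+2k$, and define $G$ and $D$ as above.

\medskip\noindent\textbf{Compression.} Cut $\TT_n$ at $0$, at $n/2$, and at the atoms of $\wh\mu$. From the middle of each resulting arc longer than $D+1$, remove a piece of integer length so that the remaining length lies in $(D,D+1]$. This gives a circle $\TT_{n'}$ with $n'=\poly(M)$ and an even measure $\wh\mu'$ on it. If anything was removed, then $n'>D$. If nothing was removed, all transfers below are the identity. In both cases $r\le n'$.

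Let $\nu\ge0$ be an even measure on $\TT_n$ with at most $2k$ atoms. To transfer it, delete the clusters of $\supp\nu\cup\supp\wh\mu$ that contain no atom of $\wh\mu$. The remaining atoms lie within $MG$ of $\supp\wh\mu$. So they are carried to $\TT_{n'}$ with their clusters unchanged. By (a) and (b), we get an even measure $\nu'\ge0$ with no more atoms than $\nu$ and with
\begin{equation}\label{eq:transfer}
\|T[\nu']-T[\wh\mu']\|_F\le16\,\|T[\nu]-T[\wh\mu]\|_F .
\end{equation}
The same procedure transfers measures from $\TT_{n'}$ to $\TT_n$, with the analogous bound.

\medskip\noindent\textbf{Solving the small instance.} The matrix $T[\wh\mu]$ is within $O(\mathcal N)$ of $T_k$. By (b), $T[\wh\mu']$ is within $O(\mathcal N)$ of a matrix of rank at most $k$. It is also within $O(\mathcal N)$ of the PSD Toeplitz cone. This is clear if $n'=n$. Otherwise, apply the existence part of Theorem \ref{thm:exist} to $T$ with rank $2k$, and transfer the resulting measure by \eqref{eq:transfer}.

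Compute a PSD Toeplitz matrix $T^{(1)}$ within $\delta\|T[\wh\mu']\|_F\lesssim\mathcal N$ of the projection of $T[\wh\mu']$ onto this cone. Exact positivity is obtained by adding a small multiple of the identity to an approximate solution. Then
\[
\|T^{(1)}-T[\wh\mu']\|_F\lesssim\mathcal N,\qquad\|T^{(1)}-T^{(1)}_k\|_F\lesssim\mathcal N .
\]
Run the algorithm of Theorem \ref{thm:exist} on $T^{(1)}$, and transfer its output back to $\TT_n$. We obtain an even measure $\wt\nu\ge0$ with at most $r$ atoms and
\[
\|T-T[\wt\nu]\|_F\lesssim\Big(\frac r{r-k}\Big)^{c}\mathcal N .
\]

All steps after Fact \ref{fact:ms} take $\poly(M,\log(1/\delta))$ time. Finally, run the whole algorithm with $\delta/\poly(d)$ in place of $\delta$. This reduces the additive term to $\delta\|T\|_F$, and the running time remains $\poly(k,\log(d/\delta))$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We give $T$ exactly $k$ very large eigenvalues. We choose their eigenspace so that, on its orthogonal complement, every Toeplitz matrix of moderate norm is nearly circulant. On that complement, $T$ will be far from every sum of a circulant matrix and a low-rank matrix.

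\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $m=10s$, $k=2am$ and $d=k+2m$. Let
\[
\beta_j=\sqrt{\tfrac2{a+2}}\,\sin\frac{\pi(j+1)}{a+2}\quad(0\le j\le a),\qquad q(w)=\sum_{j=0}^a\beta_jw^j,\qquad Q(z)=q(z^{2m}),
\]
and put $\beta_j=0$ for other $j$. The vector $\beta$ has unit norm. The roots of $q$ are the solutions of $w^{a+2}=-1$ other than $e^{\pm i\pi/(a+2)}$. So $Q$ has $k$ simple roots on the unit circle.

Let $B$ be the $d\times2m$ matrix whose columns are the coefficient vectors of $Qz^j$ for $0\le j<2m$. They have disjoint supports, so they are orthonormal. If $\nu$ is the counting measure on the roots of $Q$, then $T[\nu]$ is real and PSD, has rank $k$, and has the range of $B$ as its kernel.

\medskip\noindent\textbf{Compressions are nearly circulant.} For a $2m\times2m$ matrix $Y$, let $\mathcal D(Y)$ be its lower left $m\times m$ block minus its upper right block. We claim that every $d\times d$ Toeplitz matrix $X=(x_{i-j})$ satisfies
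\begin{equation}\label{eq:circ}
\|\mathcal D(B^TXB)\|_F\lesssim\|X\|_F/a .
\end{equation}
Let $\alpha_l=\sum_j\beta_j\beta_{j+l}$. The matrix $B^TXB$ is Toeplitz, with $j$th diagonal $\sum_l\alpha_lx_{2ml+j}$. Hence
\[
\|\mathcal D(B^TXB)\|_F^2=\sum_{|j|<m}(m-|j|)\Big|\sum_{l=-a-1}^{a}(\alpha_l-\alpha_{l+1})\,x_{(2l+1)m+j}\Big|^2 .
\]
Put $\omega_l=2a+2-|2l+1|\ge1$. The indices $(2l+1)m+j$ are distinct, and the corresponding diagonal of $X$ has at least $\omega_l(m-|j|)$ entries. By Cauchy--Schwarz, the last display is at most
\[
\|X\|_F^2\sum_l(\alpha_l-\alpha_{l+1})^2/\omega_l .
\]
The second differences of $\alpha$ are bounded by $\sum_j(\beta_j-\beta_{j+1})^2\le\pi^2/a^2$, and $\alpha_l=0$ for $|l|>a$. So $|\alpha_l-\alpha_{l+1}|\le\pi^2\omega_l/a^2$. The sum is therefore $O(a^{-2})$, which proves \eqref{eq:circ}.

\medskip\noindent\textbf{The hard instance.} Let $Y$ be the $2m\times2m$ Toeplitz matrix with $1$ on the main diagonal, $1/2$ on the diagonals $\pm(m+1)$, and $0$ elsewhere. Its eigenvalues lie in $[1/2,3/2]$. Also $\|\mathcal D(Y)\|_2\le1$ and $\|\mathcal D(Y)\|_F^2=(m-1)/2$. If $L$ has rank at most $s$, then $\mathcal D(L)$ has rank at most $2s$. By the Eckart--Young theorem,
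\begin{equation}\label{eq:far}
\|\mathcal D(Y-L)\|_F^2\ge(m-1)/2-2s\ge m/4 .
\end{equation}

The map $X\mapsto B^TXB$ between spaces of Toeplitz matrices is onto. Indeed, its transpose is multiplication of Laurent polynomials by $|Q|^2$, which is injective. After taking real parts and symmetrizing, we get a real symmetric Toeplitz matrix $T^{(0)}$ with $B^TT^{(0)}B=Y$. Put $T^{(\tau)}=T^{(0)}+\tau\,T[\nu]$. As $\tau\to\infty$, the top $k$ eigenvalues tend to infinity and the others tend to those of $Y$. So for large $\tau$ the matrix $T^{(\tau)}$ is positive definite, and $\|T^{(\tau)}-T^{(\tau)}_k\|_F\le3\sqrt m$.

Suppose that for arbitrarily large $\tau$ there is a Toeplitz matrix $X_\tau$ with
\[
\rank(T^{(\tau)}-X_\tau)\le k+s,\qquad\|X_\tau\|_F\le c_2a\sqrt m .
\]
Pass to a subsequence with $X_\tau\to X$. The $k\times k$ block of $T^{(\tau)}-X_\tau$ on the range of $T[\nu]$ is eventually invertible, with inverse of norm $O(1/\tau)$ as $\tau\to\infty$. The other blocks stay bounded. The Schur complement of this block has rank at most $s$ and tends to $L=Y-B^TXB$. Hence $\rank L\le s$.

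Now \eqref{eq:far} and \eqref{eq:circ} give $\sqrt m\lesssim c_2\sqrt m$. This is false for a small absolute constant $c_2>0$. So for all large $\tau$, every Toeplitz matrix of rank at most $k+s$ is at distance more than $c_2a\sqrt m$ from $T^{(\tau)}$. Since $a=k/(20s)$, the theorem follows.
\end{proof}

\end{document}
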